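\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmprime}{Theorem 1$'$}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A recurrence theorem for invariant linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the values of a translation invariant linear form at distinct terms of an arbitrary infinite sequence are a set of
measurable recurrence. This determines the forms for which Poincar\'e's recurrence theorem holds, and it shows that Bohr recurrence
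and measurable recurrence coincide for order invariant subsets of $\ff_p^\omega$.
\end{abstract}

\maketitle

\section{Introduction}

By Poincar\'e's recurrence theorem, the differences $x-y$ of distinct terms of any infinite sequence form a set of recurrence.
This paper determines which linear forms can take the place of $x-y$. There is an obvious necessary condition, namely that the
coefficients add up to zero, and we show that it is sufficient. As far as we know, this was undecided already for the form $x-2y+z$.

We begin with some terminology. Let $G$ be a countable abelian group. A \emph{$G$-system} is a probability space $(X,\Sigma,\mu)$
with an action $(T^g)_{g\in G}$ by measure preserving maps. A subset $S$ of $G$ is a set of
\begin{enumerate}
\item[$\bullet$] \emph{measurable recurrence} if for every $G$-system and every $A\in\Sigma$ with $\mu(A)>0$ there is $s\in S$ with
$\mu(A\cap T^sA)>0$;
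\item[$\bullet$] \emph{chromatic recurrence} if for every finite coloring of $G$ there are $x\in G$ and $s\in S$ such that $x$ and
$x+s$ have the same color;
\item[$\bullet$] \emph{Bohr recurrence} if for every homomorphism $\pi$ from $G$ to a finite-dimensional torus, the closure of
$\pi(S)$ contains $0$.
\end{enumerate}
Each property implies the next. K\v{r}\'{\i}\v{z} \cite{Kr} showed that the second does not imply the first, and Katznelson
\cite{Ka} asked whether the third implies the second.

Next, let $k\geq 2$ and let
\begin{equation} \label{e1.1}
L(x_1,\dots,x_k)=c_1x_1+\dots+c_kx_k
\end{equation}
be a form with nonzero integer coefficients. We call $L$ \emph{invariant on $G$} if $L(g,\dots,g)=0$ for all $g\in G$.
For a sequence $\ba=(a_n)_{n\in\nn}$ in $G$ we write
\begin{equation} \label{e1.2}
L[\ba]=\{L(a_{i_1},\dots,a_{i_k}): i_1<\dots<i_k\}.
\end{equation}
If $L$ is invariant, then $L[\ba]$ is a set of Bohr recurrence by the pigeonhole principle, and a set of chromatic recurrence by
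Ramsey's theorem (see Subsection 5.1). In view of K\v{r}\'{\i}\v{z}'s example, neither fact decides whether it is a set of
measurable recurrence. Our main result shows that it is.

\begin{thm} \label{t1}
Let $G$ be a countable abelian group and let $L$ be a form in $k\geq 2$ variables which is invariant on $G$. Let
$(X,\Sigma,\mu,(T^g))$ be a $G$-system and let $A\in\Sigma$.
\begin{enumerate}
\item[(i)] If $a_1,\dots,a_n\in G$ and
\begin{equation} \label{e1.3}
\mu(A)>\frac{k-1}{n},
\end{equation}
then there exist $1\leq i_1<\dots<i_k\leq n$ with $\mu\big(A\cap T^{L(a_{i_1},\dots,a_{i_k})}A\big)>0$.
\item[(ii)] For every $\ee>0$, every sequence $\ba$ in $G$ has a subsequence $\mathbf{b}$ such that
\begin{equation} \label{e1.4}
\mu(A\cap T^sA)\geq \mu(A)^k-\ee \quad \text{for every } s\in L[\mathbf{b}].
\end{equation}
\end{enumerate}
\end{thm}

For $L=x-y$ the two parts are the theorems of Poincar\'e and Khintchine, with their usual constants. By Furstenberg's
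correspondence principle (see, e.g., \cite{BM}), part (i) has the following combinatorial form, where $d^*$ denotes upper Banach density.

\begin{thmprime}
Let $G,L$ and $k$ be as in Theorem \emph{\ref{t1}}, and let $a_1,\dots,a_n\in G$. If $B\subseteq G$ satisfies $d^*(B)>(k-1)/n$,
then $L(a_{i_1},\dots,a_{i_k})\in B-B$ for some $i_1<\dots<i_k$.
\end{thmprime}

Single recurrence is usually established through the spectral theorem, and such proofs give more. Recall that $S\subseteq\zz$ is a
\emph{van der Corput set} if every finite positive measure on $\tor=\mathbb{R}/\zz$ whose Fourier transform vanishes on $S$ has no
atom at $0$. These sets are sets of measurable recurrence \cite{KMF}. It turns out that this route is closed for most forms. Say
that $L$ is \emph{symmetric} if, for every $m\in\nn$, the numbers $m$ and $-m$ occur equally often among its coefficients.

\begin{cor} \label{c2}
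Let $L$ be as in \eqref{e1.1}, and let $\ba$ range over the strictly increasing sequences of positive integers.
\begin{enumerate}
\item[(i)] $L[\ba]$ is a set of measurable recurrence for every $\ba$ if and only if $c_1+\dots+c_k=0$.
\item[(ii)] $L[\ba]$ is a van der Corput set for every $\ba$ if and only if $L$ is symmetric. If $L$ is not symmetric and
$M=\max_j|c_j|$, then $L[\ba]$ is not a van der Corput set whenever $a_{n+1}\geq (2M+1)a_n$ for all $n$.
\end{enumerate}
In particular, the set
\begin{equation} \label{e1.5}
\{5^l-2\cdot 5^j+5^i: 1\leq i<j<l\}
\end{equation}
is a set of measurable recurrence which is not a van der Corput set.
\end{cor}

The existence of sets with the last property was a problem of Ruzsa, solved by Bourgain \cite{Bo}. Mountakis \cite{Mo} and
Farhangi \cite{Fa} constructed examples with stronger recurrence properties. These examples are assembled from finite blocks of
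growing complexity. The set \eqref{e1.5}, by contrast, is given by a single formula, and it has only $O((\log N)^3)$ elements
below $N$.

Our second consequence concerns the direct sum $\ff_p^\omega$ of countably many copies of the prime field $\ff_p$, with its standard
basis $(\be_n)$. Griesmer \cite[Section 4]{Gr} showed that, for odd $p$, Katznelson's question in $\ff_p^\omega$ reduces to the
subsets of
\begin{equation} \label{e1.6}
\mathcal{E}_p=\{\be_{i_1}+\dots+\be_{i_p}: i_1<\dots<i_p\},
\end{equation}
and he noted that $\mathcal{E}_p$ is a set of Bohr recurrence. The form $x_1+\dots+x_p$ is invariant on $\ff_p^\omega$, so
$\mathcal{E}_p$ is in fact a set of measurable recurrence. More precisely, by Theorem 1$'$, a subset of $\ff_p^n$ with no difference
in $\mathcal{E}_p$ has density at most $(p-1)/n$.

More generally, call $S\subseteq\ff_p^\omega$ \emph{order invariant} if the membership of a vector in $S$ depends only on the list
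of its nonzero coordinates, read from left to right.

\begin{cor} \label{c3}
For an order invariant set $S\subseteq\ff_p^\omega$ the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is a set of Bohr recurrence.
\item[(ii)] $S$ contains a vector whose coordinates add up to zero.
\item[(iii)] $S$ is a set of measurable recurrence.
\end{enumerate}
\end{cor}

We do not settle Katznelson's question for arbitrary subsets of $\mathcal{E}_p$. In Section 5 we treat two further classes, in which
the indices are confined to the paths of a graph or to a polynomial progression.

The bound \eqref{e1.3} leaves little room for improvement. The strict inequality cannot be relaxed, as the case $n=k-1$ shows. For
large $n$, take $L=x-2y+z$, let $G=\zz/N\zz$ act on itself by translations, and let $A=\{0\}$. By Behrend's construction
\cite{Be}, there are $n=N^{1-o(1)}$ elements of $G$ no three of which form an arithmetic progression. Thus the conclusion of
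Theorem \ref{t1}(i) can fail when $\mu(A)=n^{-1-o(1)}$.

A few words about the proof. If all $k$ indices are equal, then every point of $A$ returns to its starting position after $k$ steps.
We separate the indices one step at a time. The set of points which can be reached in $j$ steps, using only indices below $i$,
increases with $i$. Hence there is an index at which all these sets have a small increment, and at this index the separation can be
carried out.

\section{Two estimates for products of measure preserving maps}

The results of this section do not require commutativity. Let $(X,\Sigma,\mu)$ be a probability space, let $k\geq 2$ and $n\geq 1$,
and write $[n]=\{1,\dots,n\}$. Suppose that for all $j\in[k]$ and $i\in[n]$ we are given an invertible measure preserving map
$T_{j,i}$ of $X$, and that
\begin{equation} \label{e2.1}
T_{k,i}\cdots T_{2,i}T_{1,i}=\mathrm{id} \quad \text{for every } i\in[n].
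\end{equation}
We set $P_{0,i}=\mathrm{id}$ and $P_{j,i}=T_{j,i}\cdots T_{1,i}$.

If $H$ is a graph whose vertices are positive integers, then a \emph{monotone path} of $H$ is a sequence of vertices
$i_1<\dots<i_j$ in which consecutive terms are adjacent.

\begin{prop} \label{p4}
Let $H$ be a graph on $[n]$, and let $w\colon[n]\to[0,\infty)$ satisfy $\sum_{i\in J}w(i)\leq 1$ for every independent set $J$ of $H$.
If $A\in\Sigma$ and
\begin{equation} \label{e2.2}
\mu(A)\sum_{i=1}^n w(i)>k-1,
\end{equation}
then there exists a monotone path $(i_1,\dots,i_k)$ of $H$ such that
\begin{equation} \label{e2.3}
\mu(A\cap T_{k,i_k}\cdots T_{1,i_1}A)>0.
\end{equation}
\end{prop}

The idea of discarding, at each step, the first way of arriving at a point is familiar from extremal problems on ordered paths;
see, e.g., \cite{FJKMV}.

\begin{proof}
For $j\in[k]$ and $i\in[n]$ let $E_{j,i}$ be the union of the sets $T_{j,i_j}\cdots T_{1,i_1}A$ over all monotone paths
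$(i_1,\dots,i_j)$ with $i_j=i$. Let $R_{j,i}$ be the union of the sets $E_{j,h}$ over all neighbors $h$ of $i$ with $h<i$. Then
\begin{equation} \label{e2.4}
E_{1,i}=T_{1,i}A \quad\text{and}\quad E_{j+1,i}=T_{j+1,i}R_{j,i} \ \text{ for } j<k.
\end{equation}
Put $N_{j,i}=E_{j,i}\setminus R_{j,i}$. If $h<i$ are adjacent, then $N_{j,h}\subseteq R_{j,i}$, and so $N_{j,h}$ and $N_{j,i}$ are
disjoint. Therefore, for every $j$ and every $x\in X$, the set $\{i: x\in N_{j,i}\}$ is independent in $H$. Integrating its weight
over $x$, we obtain
\begin{equation} \label{e2.5}
\sum_{i=1}^n w(i)\,\mu(N_{j,i})\leq 1.
\end{equation}
We add these inequalities for $j=1,\dots,k-1$ and compare the result with \eqref{e2.2}. This yields an index $i$ such that
\begin{equation} \label{e2.6}
\sum_{j=1}^{k-1}\mu(N_{j,i})<\mu(A).
\end{equation}
Fix this index. The maps $P_{j,i}$ preserve $\mu$, so the set
\begin{equation} \label{e2.7}
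A'=A\setminus\bigcup_{j=1}^{k-1}P_{j,i}^{-1}N_{j,i}
\end{equation}
has positive measure.

Let $x\in A'$. We show by induction that $P_{j,i}x\in E_{j,i}$ for every $j\in[k]$. For $j=1$ this is part of \eqref{e2.4}.
Suppose that it holds for some $j<k$. Since $P_{j,i}x\notin N_{j,i}$, we have $P_{j,i}x\in R_{j,i}$, and \eqref{e2.4} gives
$P_{j+1,i}x\in E_{j+1,i}$.

Taking $j=k$ and using \eqref{e2.1}, we see that $A'\subseteq A\cap E_{k,i}$. Thus one of the finitely many sets whose union is
$E_{k,i}$ meets $A$ in a set of positive measure. This is \eqref{e2.3}.
\end{proof}

The second estimate bounds from below the average size of the intersection when the indices are chosen independently. Its proof
adapts the standard method for counting walks, as in \cite{BR,KT}.

\begin{prop} \label{p5}
Let $\lambda$ be a probability measure on $[n]$, and let $i_1,\dots,i_k$ be independent random indices with law $\lambda$. Then for
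every $A\in\Sigma$ we have
\begin{equation} \label{e2.8}
\ave\,\mu(A\cap T_{k,i_k}\cdots T_{1,i_1}A)\geq\mu(A)^k.
\end{equation}
\end{prop}

\begin{proof}
Let $\ave_i$ denote averaging with respect to $\lambda$. Define
\begin{equation} \label{e2.9}
f_0=\mathbf{1}_A \quad\text{and}\quad f_j=\ave_i\,(f_{j-1}\circ T_{j,i}^{-1}) \ \text{ for } j\in[k].
\end{equation}
The left-hand side of \eqref{e2.8} equals $\int_A f_k\,d\mu$. Fix $\eta>0$ and set
\begin{equation} \label{e2.10}
g_j(x,i)=\frac{f_{j-1}(P_{j-1,i}x)+\eta}{f_j(P_{j,i}x)+\eta} \ \text{ for } j<k, \qquad
g_k(x,i)=f_{k-1}(P_{k-1,i}x)+\eta.
\end{equation}
The product $g_1\cdots g_k$ telescopes, and on $A\times[n]$ it is equal to $1+\eta$. If $j<k$, then the substitution $y=P_{j,i}x$
and \eqref{e2.9} give
\begin{equation} \label{e2.11}
\ave_i\int_A g_j(x,i)\,d\mu(x)\leq \ave_i\int_X\frac{f_{j-1}(T_{j,i}^{-1}y)+\eta}{f_j(y)+\eta}\,d\mu(y)=1.
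\end{equation}
Moreover, $P_{k-1,i}=T_{k,i}^{-1}$ by \eqref{e2.1}, and so
\begin{equation} \label{e2.12}
\ave_i\int_A g_k(x,i)\,d\mu(x)\leq\int_A f_k\,d\mu+\eta.
\end{equation}
By H\"older's inequality on $A\times[n]$, together with \eqref{e2.11} and \eqref{e2.12},
\begin{equation} \label{e2.13}
\mu(A)\leq\ave_i\int_A(g_1\cdots g_k)^{1/k}\,d\mu\leq\Big(\int_A f_k\,d\mu+\eta\Big)^{1/k}.
\end{equation}
It remains to let $\eta$ tend to $0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

To pass from independent indices to increasing ones we use the following simple lemma.

\begin{lem} \label{l6}
Let $\sigma$ be a finite measure. For every $j\in[k]$ let $(\varphi_{j,n})_{n\in\nn}$ be a sequence of functions of modulus at most
$1$ which converges weakly in $L_2(\sigma)$ to $u_j$. Set $\gamma=\int u_1\cdots u_k\,d\sigma$ and let $\eta>0$.
\begin{enumerate}
\item[(i)] Every infinite subset of $\nn$ contains $i_1<\dots<i_k$ with
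\[ \Big|\int\varphi_{1,i_1}\cdots\varphi_{k,i_k}\,d\sigma-\gamma\Big|<\eta. \]
\item[(ii)] There is a finitely supported probability measure $\lambda$ on $\nn$ such that, if $i_1,\dots,i_k$ are independent with
law $\lambda$, then
\[ \Big|\ave\int\varphi_{1,i_1}\cdots\varphi_{k,i_k}\,d\sigma-\gamma\Big|<\eta. \]
\end{enumerate}
\end{lem}

\begin{proof}
We have $|u_j|\leq 1$ almost everywhere. Applying weak convergence to one factor at a time, we get
\begin{equation} \label{e3.1}
\lim_{i_1\to\infty}\cdots\lim_{i_k\to\infty}\int\varphi_{1,i_1}\cdots\varphi_{k,i_k}\,d\sigma=\gamma,
\end{equation}
and (i) follows.

For (ii), apply Mazur's theorem to the weakly convergent sequence $(\varphi_{1,n},\dots,\varphi_{k,n})$ in $L_2(\sigma)^k$. It gives
a finitely supported probability measure $\lambda$ such that the functions $v_j=\sum_n\lambda(n)\varphi_{j,n}$ satisfy
$\|v_j-u_j\|_{L_1(\sigma)}<\eta/k$ for all $j$. The expectation in (ii) equals $\int v_1\cdots v_k\,d\sigma$, and
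$|v_1\cdots v_k-u_1\cdots u_k|\leq\sum_j|v_j-u_j|$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{t1}}]
Set $T_{j,i}=T^{c_ja_i}$. The invariance of $L$ gives \eqref{e2.1}, and for all choices of indices we have
\begin{equation} \label{e3.2}
T_{k,i_k}\cdots T_{1,i_1}=T^{L(a_{i_1},\dots,a_{i_k})}.
\end{equation}
Part (i) is Proposition \ref{p4} for the complete graph on $[n]$ and the constant weight $w=1$.

We turn to part (ii). By the spectral theorem, there is a positive measure $\sigma$ of total mass $\mu(A)$ on the dual group
$\widehat{G}$ such that
\begin{equation} \label{e3.3}
\mu(A\cap T^gA)=\int\chi(g)\,d\sigma(\chi) \quad\text{for every } g\in G.
\end{equation}
Let $\varphi_{j,n}(\chi)=\chi(c_ja_n)$, so that
\begin{equation} \label{e3.4}
\mu\big(A\cap T^{L(a_{i_1},\dots,a_{i_k})}A\big)=\int\varphi_{1,i_1}\cdots\varphi_{k,i_k}\,d\sigma.
\end{equation}
After passing to a subsequence of $\ba$, we may assume that each of the $k$ sequences $(\varphi_{j,n})_n$ converges weakly in
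$L_2(\sigma)$. Let $\gamma$ be as in Lemma \ref{l6}; it is real by \eqref{e3.1} and \eqref{e3.4}. Lemma \ref{l6}(ii) and
Proposition \ref{p5} show that $\gamma\geq\mu(A)^k$.

Call a set $\{i_1<\dots<i_k\}$ \emph{good} if the quantity in \eqref{e3.4} is at least $\mu(A)^k-\ee$. By Lemma \ref{l6}(i), every
infinite subset of $\nn$ contains a good set. By Ramsey's theorem, there is an infinite subset of $\nn$ all of whose $k$-element
subsets are good. The corresponding subsequence satisfies \eqref{e1.4}.
\end{proof}

\section{Proofs of Corollaries \ref{c2} and \ref{c3}}

We write $e(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\widehat{\sigma}(s)=\int e(st)\,d\sigma(t)$. As in \cite{Bo,Fa,Mo}, the failure of the
van der Corput property will be witnessed by a Riesz product.

\begin{proof}[Proof of Corollary \emph{\ref{c2}}]
(i) Let $c=c_1+\dots+c_k$. If $c=0$, then Theorem \ref{t1} applies. If $c\neq 0$, put $q=|c|+1$ and $a_n=1+qn$. Every element of
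$L[\ba]$ is then congruent to $c$ modulo $q$. So $L[\ba]$ contains no multiple of $q$, and it is not even a set of Bohr recurrence.

(ii) Suppose first that $L$ is symmetric. Let $\sigma$ be a finite positive measure on $\tor$ with $\sigma(\{0\})>0$. We must show
that $\widehat{\sigma}$ does not vanish identically on $L[\ba]$. Passing to a subsequence, we may assume that for every integer $m$
with $|m|\leq M$ the functions $t\mapsto e(ma_nt)$ converge weakly in $L_2(\sigma)$, say to $u_m$. Then $u_{-m}=\overline{u_m}$, and
testing against the indicator function of $\{0\}$ gives $u_m(0)=1$. Since $L$ is symmetric, the function $u_{c_1}\cdots u_{c_k}$ is
nonnegative. Hence
\begin{equation} \label{e4.1}
\int u_{c_1}\cdots u_{c_k}\,d\sigma\geq\sigma(\{0\})>0.
\end{equation}
By Lemma \ref{l6}(i), there is $s\in L[\ba]$ with $\widehat{\sigma}(s)\neq 0$.

Now suppose that $L$ is not symmetric, and that $a_{n+1}\geq(2M+1)a_n$ for all $n$. Choose $m_0\in[M]$ such that
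\begin{equation} \label{e4.2}
\Delta=|\{j:c_j=m_0\}|-|\{j:c_j=-m_0\}|\neq 0.
\end{equation}
Set $z_0=1$, $z_{m_0}=e(1/(2\Delta))/(2M)$, and $z_m=1/(2M)$ for every other $m\in[M]$. Also set $z_{-m}=\overline{z_m}$. Then
\begin{equation} \label{e4.3}
z_{c_1}\cdots z_{c_k}=-(2M)^{-k},
\end{equation}
and the trigonometric polynomial $Q(t)=\sum_{|m|\leq M}z_m\,e(-mt)$ is real and nonnegative.

The growth condition gives $2M(a_1+\dots+a_{n-1})<a_n$ for every $n$. Consequently, an integer has at most one representation as a
finite sum $\sum_n m_na_n$ with $|m_n|\leq M$. Expanding the product, we see that
\begin{equation} \label{e4.4}
d\nu_N(t)=\prod_{n=1}^N Q(a_nt)\,dt
\end{equation}
is a probability measure, and that $\widehat{\nu}_N\big(L(a_{i_1},\dots,a_{i_k})\big)=z_{c_1}\cdots z_{c_k}$ whenever
$i_1<\dots<i_k\leq N$. Let $\nu$ be a weak$^*$ limit point of $(\nu_N)$. By \eqref{e4.3}, the Fourier transform of
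$\nu+(2M)^{-k}\delta_0$ vanishes on $L[\ba]$. This measure has an atom at $0$, so $L[\ba]$ is not a van der Corput set.

The set \eqref{e1.5} corresponds to $L=x-2y+z$, $M=2$ and $a_n=5^n$.
\end{proof}

\begin{proof}[Proof of Corollary \emph{\ref{c3}}]
The vectors whose coordinates add up to zero form a subgroup of index $p$, so (i) implies (ii). The implication from (iii) to (i)
holds for every set. Assume (ii). If $0\in S$, there is nothing to prove. Otherwise, $S$ contains a vector whose nonzero coordinates
are represented by integers $c_1,\dots,c_k$ with sum divisible by $p$; in particular, $k\geq 2$. The form $L$ with these
coefficients is invariant on $\ff_p^\omega$, and $L[(\be_n)]\subseteq S$ by order invariance. Theorem \ref{t1} gives (iii).
\end{proof}

\section{Comments}

\subsection*{5.1}

Griesmer \cite[Proposition 2.3]{Gr} proved that Bohr recurrence implies chromatic recurrence for subsets of $E-E$, where $E$ is an
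independent set or, more generally, an $I_0$ set. He asked for extensions to other classes of sets \cite[Problem 2.11]{Gr}.
Subsets of $E-E$ correspond to graphs on $E$, and for the standard basis there is the following extension to forms in any number of
variables.

Let $\mathbb{A}$ be $\zz$ or $\ff_p$, and let $(\be_n)$ be the standard basis of $\mathbb{A}^\omega$. Call $L$ \emph{minimal over
$\mathbb{A}$} if $c_1+\dots+c_k$ vanishes in $\mathbb{A}$ but no nonempty proper subsum does. Examples are $x-2y+z$ over $\zz$ and
$x_1+\dots+x_p$ over $\ff_p$. For a graph $H$ on $\nn$ set
\begin{equation} \label{e5.1}
L[H]=\{L(\be_{i_1},\dots,\be_{i_k}): (i_1,\dots,i_k) \text{ is a monotone path of } H\}.
\end{equation}

\begin{thm} \label{t7}
Let $L$ be minimal over $\mathbb{A}$ and let $H$ be a graph on $\nn$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $L[H]$ is a set of Bohr recurrence.
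\item[(ii)] $H$ has infinite chromatic number.
\item[(iii)] $L[H]$ is a set of chromatic recurrence.
\end{enumerate}
If the finite subgraphs of $H$ have unbounded fractional chromatic number, then $L[H]$ is a set of measurable recurrence.
\end{thm}

\begin{proof}
Suppose that $\kappa\colon\nn\to[r]$ is a proper coloring of $H$. Define a homomorphism $\pi\colon\mathbb{A}^\omega\to\mathbb{A}^r$
by $\pi(\be_i)=\be_{\kappa(i)}$. Let $s\in L[H]$ come from the path $(i_1,\dots,i_k)$. Since $\kappa(i_1)\neq\kappa(i_2)$, the
coordinate of $\pi(s)$ with index $\kappa(i_1)$ is a nonempty proper subsum of the coefficients, and so it is nonzero. If
$\mathbb{A}=\zz$, it remains nonzero modulo $1+\sum_j|c_j|$. Thus $L[H]$ misses a subgroup of finite index. This shows that (i)
implies (ii).

Assume (ii). We use the classical argument for shift graphs \cite{HE}; it is also applied to recurrence in
\cite[Appendix A]{Gre}. Let $H_j$ be the graph on the monotone paths with $j$ vertices in which $(i_1,\dots,i_j)$ is joined to
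$(i_2,\dots,i_{j+1})$ for every monotone path $(i_1,\dots,i_{j+1})$. Then $H_1=H$.

Given a proper $r$-coloring of $H_{j+1}$, assign to a vertex $v$ of $H_j$ the set of colors of the vertices of $H_{j+1}$ which
begin with $v$. The color of $(i_1,\dots,i_{j+1})$ belongs to the set assigned to $(i_1,\dots,i_j)$, but not to the set assigned
to $(i_2,\dots,i_{j+1})$. So $H_j$ is $2^r$-colorable. It follows that $H_{k-1}$ has infinite chromatic number. Now define
\begin{equation} \label{e5.2}
\Phi(i_1,\dots,i_{k-1})=\sum_{j=1}^{k-1}(c_1+\dots+c_j)\,\be_{i_j}.
\end{equation}
Then $\Phi(i_1,\dots,i_{k-1})-\Phi(i_2,\dots,i_k)=L(\be_{i_1},\dots,\be_{i_k})$. A finite coloring of $\mathbb{A}^\omega$ pulls back
under $\Phi$ to a coloring of $H_{k-1}$, which must have a monochromatic edge. This proves (iii), and (iii) always implies (i).

Finally, by linear programming duality, the fractional chromatic number of a graph on $[n]$ is the largest value of
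$\sum_i w(i)$ over the weights allowed in Proposition \ref{p4}. The last assertion therefore follows from that proposition with
$T_{j,i}=T^{c_j\be_i}$.
\end{proof}

\subsection*{5.2}

Proposition \ref{p5} also applies to some very sparse families of indices. We need the following result of Frantzikinakis and Kra
\cite[Theorem 1.1]{FK}. Let $R$ be an invertible measure preserving map of a standard finite measure space $(\Omega,\rho)$. Let
$\mathcal{I}_r$ be the $\sigma$-algebra of $R^r$-invariant sets, and let $\mathcal{K}$ be the $\sigma$-algebra generated by all the
$\mathcal{I}_r$. If $q_2,\dots,q_k\in\zz[t]$ are linearly independent and vanish at $0$, then for all bounded functions
$\varphi_2,\dots,\varphi_k$ we have
\begin{equation} \label{e5.3}
\lim_{D\to\infty}\Big\|\frac1D\sum_{d=1}^D\Big(\prod_{j=2}^k\varphi_j\circ R^{q_j(d)}
-\prod_{j=2}^k\ave(\varphi_j\,|\,\mathcal{K})\circ R^{q_j(d)}\Big)\Big\|_{L_2(\rho)}=0.
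\end{equation}
The result is stated in \cite{FK} for ergodic systems. The general case follows by ergodic decomposition, because
$\ave(\varphi\,|\,\mathcal{K})$ is an iterated pointwise limit of ergodic averages and so can be computed on each ergodic component.

\begin{thm} \label{t8}
Let $G$, $L$, the $G$-system and $A$ be as in Theorem \emph{\ref{t1}}. Let $(a_n)_{n\in\zz}$ be a sequence in $G$, let
$q_2,\dots,q_k\in\zz[t]$ be linearly independent polynomials vanishing at $0$, and let $\ee>0$. Then for infinitely many $d\in\nn$
there are infinitely many $n\in\nn$ such that
\begin{equation} \label{e5.4}
\mu\big(A\cap T^{L(a_n,a_{n+q_2(d)},\dots,a_{n+q_k(d)})}A\big)\geq\mu(A)^k-\ee.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\mu(A)>0$. Let $\Omega$ be the compact space of two-sided sequences of complex numbers of modulus $1$, with the
shift $(R\omega)_n=\omega_{n+1}$. Let $\sigma$ be as in \eqref{e3.3}, and let $\sigma'$ be its image under the map
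$\chi\mapsto(\chi(a_n))_{n\in\zz}$. Choose $N_m\to\infty$ such that the measures $N_m^{-1}\sum_{n=1}^{N_m}R^n_*\sigma'$ converge in
the weak$^*$ topology. Their limit $\rho$ is $R$-invariant and has total mass at most $1$. Put
$\varphi_j(\omega)=\omega_0^{c_j}$. For all $h_1,\dots,h_k\in\zz$ we then have
\begin{equation} \label{e5.5}
\begin{split}
F(h_1,\dots,h_k)&:=\int\prod_{j=1}^k\varphi_j\circ R^{h_j}\,d\rho\\
&\phantom{:}=\lim_{m\to\infty}\frac1{N_m}\sum_{n=1}^{N_m}\mu\big(A\cap T^{L(a_{n+h_1},\dots,a_{n+h_k})}A\big).
\end{split}
\end{equation}

Let $r,\ell\in\nn$. For each $n$ apply Proposition \ref{p5} to the maps $T_{j,i}=T^{c_ja_{n+ri}}$, $i\in[\ell]$, with the uniform
measure on $[\ell]$. By \eqref{e5.5}, the average of $F(ri_1,\dots,ri_k)$ over $[\ell]^k$ is at least $\mu(A)^k$. Letting
$\ell\to\infty$ and using the mean ergodic theorem, we get
\begin{equation} \label{e5.6}
\int\prod_{j=1}^k\ave(\varphi_j\,|\,\mathcal{I}_r)\,d\rho\geq\mu(A)^k \quad\text{for every } r\in\nn.
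\end{equation}

Set $\psi_j=\ave(\varphi_j\,|\,\mathcal{K})$. The $\sigma$-algebras $\mathcal{I}_{r!}$ increase to $\mathcal{K}$. By the martingale
convergence theorem, we may fix $r$ with
\begin{equation} \label{e5.7}
\|\psi_j-\ave(\varphi_j\,|\,\mathcal{I}_r)\|_{L_1(\rho)}\leq\frac{\ee}{2k} \quad\text{for every } j\in[k].
\end{equation}
The polynomials $q_j(rt)$ are linearly independent, and their values at the integers are divisible by $r$. Apply \eqref{e5.3} to
them, and note that $\varphi_1$ may be replaced by $\psi_1$ when it is integrated against a $\mathcal{K}$-measurable function.
We obtain
\begin{equation} \label{e5.8}
\frac1D\sum_{d=1}^D F\big(0,q_2(rd),\dots,q_k(rd)\big)=\frac1D\sum_{d=1}^D\int\psi_1\prod_{j=2}^k\psi_j\circ R^{q_j(rd)}\,d\rho+o(1).
\end{equation}
By \eqref{e5.7}, each integral on the right is within $\ee/2$ of the integral in \eqref{e5.6}. Therefore
$F(0,q_2(rd),\dots,q_k(rd))>\mu(A)^k-\ee$ for infinitely many $d$, and \eqref{e5.5} completes the proof.
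\end{proof}

For instance, $\{7^{n+d^2}+7^{n+d}-2\cdot 7^n: n,d\in\nn\}$ is a set of measurable recurrence. The argument does not cover the set
$\{7^{n+2d}+7^{n+d}-2\cdot 7^n: n,d\in\nn\}$, since \eqref{e5.3} fails for the polynomials $t$ and $2t$. The question whether this
set is recurrent is, we believe, due to Griesmer, and we have not been able to answer it.

\subsection*{5.3}

Theorem \ref{t1} has no analogue for multiple recurrence, even for colorings. Let $q=1+2\sum_jc_j^2$, and color $x\in\zz^\omega$ by
the residue of $\|x\|^2=\sum_n x_n^2$ modulo $q$. For every $s\in L[(\be_n)]$ we have
\begin{equation} \label{e5.9}
\|x\|^2-2\|x+s\|^2+\|x+2s\|^2=2\|s\|^2=q-1,
\end{equation}
so the points $x$, $x+s$ and $x+2s$ never all have the same color.

\end{document}
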